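\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Locate}{\textsc{Locate}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\sg}{\varsigma}

\title{Nearly Optimal Equivalence Testing over Hypergrids\\ with Subcube Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that testing whether two unknown distributions over $[m]^n$ are equal or $\eps$-far apart takes
\[
\widetilde\Theta\left(\frac{\sqrt{mn}}{\eps^2}+\min\left\{\frac{(mn)^{3/4}}{\eps},\ \frac{m^{2/3}n}{\eps^{4/3}}\right\}\right)
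\]
subcube conditional queries. This determines the dependence on all three parameters up to polylogarithmic factors. On the hypercube the bound is $\widetilde\Theta(n^{3/4}/\eps+\sqrt n/\eps^2)$, whereas the best published upper bound was $\tO(n/\eps^2)$.

The main new tool is a randomized binary search. As the coordinates of a sample are revealed one at a time, it finds the moments at which a conditional marginal moves, with probability that grows with the size of the move.
\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether two sources of high-dimensional data have the same distribution is a basic task in statistics and in the verification of samplers. In \emph{equivalence testing} we must distinguish $p=q$ from $\dtv(p,q)\ge\eps$, where both $p$ and $q$ are unknown. With independent samples from a domain $\Omega$, this takes $\Theta(|\Omega|^{2/3}/\eps^{4/3}+|\Omega|^{1/2}/\eps^2)$ samples \cite{CDVV14}, which is exponential in $n$ when $\Omega=[m]^n$.

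One way around this is to assume structure. For product distributions over $\{0,1\}^n$ the sample complexity is $\Theta(n^{3/4}/\eps+\sqrt n/\eps^2)$ \cite{CDKS17}. Another is to keep the distributions arbitrary and strengthen the oracle. In the \emph{subcube conditioning} model \cite{CRS15,BC18}, a query fixes the values of any set of coordinates and receives an independent sample of $p$ (or of $q$) conditioned on those values.\footnote{Our algorithm assumes nothing about the answer on a subcube of probability zero, and our lower bound uses distributions of full support.}

In this model uniformity can be tested with $\tO(\sqrt n/\eps^2)$ queries on the hypercube \cite{CCKLW21}. Chen and Marcussen \cite{CM24} extended this to $\tO(m^{21}\sqrt n/\eps^2)$ queries on hypergrids. They asked for bounds that are tight in $n$, $m$ and $\eps$ together, and for results that go beyond the uniform distribution. For equivalence on the hypercube, Bhattacharyya and Chakraborty \cite{BC18} used $\tO(n^2/\eps^2)$ queries. Adar, Fischer and Levi \cite{AFL24} reduced this to $\tO(n/\eps^2)$ and asked whether one can go below $n$, even for constant $\eps$. The best lower bound is the one inherited from product distributions (see \cite{AFL25}).

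\emph{We determine the query complexity of equivalence testing with subcube conditioning, up to polylogarithmic factors.} It turns out that arbitrary distributions are no harder than product distributions.

\subsection{Our Contributions}

Throughout, $m\ge2$, $N=mn$ and $L=\log_2(N/\eps)$, and $\tO,\tOm$ hide factors polynomial in $L$. Let
\[
S(n,m,\eps)=\frac{\sqrt N}{\eps^2}+\min\left\{\frac{N^{3/4}}{\eps},\ \frac{m^{2/3}n}{\eps^{4/3}}\right\}.
\]

\begin{theorem}[Equivalence Testing]\label{thm:main}
There is an algorithm that, given $\eps\in(0,1)$ and subcube conditional access to distributions $p,q$ over $[m]^n$, makes $\tO(S(n,m,\eps))$ queries. It accepts with probability at least $2/3$ if $p=q$, and rejects with probability at least $2/3$ if $\dtv(p,q)\ge\eps$.
\end{theorem}

The theorem covers every hypergrid $[m_1]\times\dots\times[m_n]$, with $m=\max_i m_i$.

\begin{theorem}[Lower Bound]\label{thm:lb}
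There is a constant $\eps_0>0$ such that for all $n\ge1$, $m\ge 2$ and $\eps\le\eps_0$, every such algorithm makes $\Omega(S(n,m,\eps))$ queries. This holds even if $p$ and $q$ are product distributions of full support.
\end{theorem}

The first term of the lower bound is due to \cite{BGKV21}. The second was known for $m=2$ \cite{CDKS17} and for $n=1$ \cite{CDVV14}, and we prove it in general by the same method. Our main contribution is Theorem~\ref{thm:main}. Up to logarithms, it matches or improves the $O(N^{3/4}/\eps+\sqrt N/\eps^2)$ bound that \cite{BGKV21} obtained for product distributions.

\begin{corollary}
On $\{0,1\}^n$, equivalence testing takes $\widetilde\Theta(n^{3/4}/\eps+\sqrt n/\eps^2)$ subcube queries. On $[m]^n$, if queries may condition on any product set $A_1\times\dots\times A_n$, then $\tO((n\log m)^{3/4}/\eps+\sqrt{n\log m}/\eps^2)$ queries suffice.
\end{corollary}

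The second statement follows from the first by writing each coordinate in binary. It improves the $\tO(n\log m/\eps^2)$ bound of \cite{AFL24} for that stronger oracle.

\subsection{Proof Overview and Comparison with Previous Work}\label{sec:overview}

The tester of \cite{AFL24} examines one conditional marginal per query. Like \cite{CCKLW21,CM24}, we instead examine all marginals of a random restriction at once. Their analyses use Pisier's inequality and rely on the reference distribution being uniform. Ours uses martingales.

A \emph{symbol} is a pair $\alpha=(i,a)\in[n]\times[m]$. Draw $x\sim p$ and independent uniform indices $i_1,i_2,\ldots\in[n]$. The \emph{history} at time $t$ is $h_t=((i_1,x_{i_1}),\dots,(i_t,x_{i_t}))$. Let $P(h)$ be the probability of seeing the history $h$, define $Q(h)$ likewise from $q$, and put $R=(P+Q)/2$. A history specifies a subcube. We write $p_{|h}$ for $p$ conditioned on that subcube, and
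\[
p_\alpha(h)=\Pr_{x\sim p_{|h}}[x_i=a].
\]
Under $P$, the sequence $p_\alpha(h_t)$ is a martingale. The same notation applies to $q$. Let $T=\lceil n\ln(4n)\rceil$.

Our first step turns distance into differences of marginals. Call $h$ \emph{balanced} if $1/2\le P(h')/Q(h')\le2$ for every prefix $h'$ of $h$, including $h$ itself. Then $P(h),Q(h)\ge\frac23R(h)$. For powers of two $w,\delta\le1$, call $\alpha$ a \emph{$(w,\delta)$-symbol} at $h$ if
\[
w/2<\max\{p_\alpha(h),q_\alpha(h)\}\le w\qquad\text{and}\qquad \delta w/2<|p_\alpha(h)-q_\alpha(h)|\le\delta w.
\]
A history $h_t$ has \emph{type} $(w,\delta,k)$ if $t<T$, it is balanced, and its number of $(w,\delta)$-symbols lies in $[k,2k)$.

\begin{lemma}\label{lem:type}
Suppose $\dtv(p,q)\ge\eps$. There are powers of two $w,\delta\le1$ and $k,J\ge1$ with the following property. Put
\[
\kappa=k\delta^2w,\qquad \sigma=J\kappa/n,\qquad \eta=\min\{1,\sqrt\sigma,\sigma/\delta\},
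\]
and let $\pi$ be the probability that $h_T\sim R$ has at least $J$ prefixes of type $(w,\delta,k)$. Then $\pi\eta\ge\eps_1:=c_0\eps/L^4$, where $c_0\in(0,1)$ is an absolute constant.
\end{lemma}

The second step is to detect such differences. Let $A_\mu(h)$ be the set of symbols with $\max\{p_\alpha(h),q_\alpha(h)\}\le\mu$. Let $\Sigma_p$ be the covariance matrix, under $p_{|h}$, of the indicators $\mathbf 1[x_i=a]$ for $(i,a)\in A_\mu(h)$. Define the \emph{noise} $f_p(h)=\|\Sigma_p\|_F/\mu$, and likewise $f_q(h)$. The scale $\mu$ will be clear from context.

\begin{theorem}\label{thm:test}
For $0<\mu\le4$ and an integer $z\ge1$, the procedure $\Test(h,\mu,z)$ makes $\tO(z+1/\mu)$ queries. If $p_{|h}=q_{|h}$, it rejects with probability at most $(\eps/N)^{C}$, for any constant $C$ fixed in advance. If $P(h),Q(h)>0$, it rejects with probability at least $1/2$ in each of these cases:
\begin{enumerate}
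\item[(a)] some symbol satisfies $z\,(p_\alpha(h)-q_\alpha(h))^2\ge16(p_\alpha(h)+q_\alpha(h))>0$;
\item[(b)] $z\sum_{\alpha\in A_{\mu/2}(h)}(p_\alpha(h)-q_\alpha(h))^2>32\mu\max\{f_p(h),f_q(h)\}$.
\end{enumerate}
\end{theorem}

For product distributions the noise is always small, and it suffices to run \Test{} at uniformly random times. In general, there may be a few time steps with large noise, and these may carry all of the distance. For intuition, think of two reweightings of a random linear code of unknown dimension. Their conditional marginals agree until about that many coordinates are fixed, and a few steps later the whole codeword is determined. A uniformly random time almost always misses this window.

Such windows leave a trace, because large noise forces the marginals to move soon afterwards.

\begin{lemma}\label{lem:move}
Let $\ell$ be an integer with $1\le\ell\le\max\{1,n/f_p(h_t)\}$, and let $v\ge t+\ell$. Then
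\[
\E_P\Big[\sum_{\alpha\in A_\mu(h_t)}\big(p_\alpha(h_v)-p_\alpha(h_t)\big)^2\ \Big|\ h_t\Big]\ \ge\ \frac{\ell\mu f_p(h_t)^2}{2n}.
\]
\end{lemma}

\subsubsection{Locating the Moves of a Martingale}

It remains to find the moves without scanning all times. Ordinary binary search finds \emph{some} move, but it misses excursions that return to where they started. We need a lower bound on the probability of finding \emph{each} move. Our search obtains one by using conditional queries to redraw the future of the history as it goes.

The search estimates marginals through \emph{comparisons}. A comparison distinguishes $p_\alpha(h)\ge\theta+e$ from $p_\alpha(h)\le\theta$ and may answer arbitrarily in between. By the Chernoff bound, $O(L(|\theta|+e)/e^2)$ samples give error probability $(\eps/N)^C$. We analyze the idealized process in which wrong answers are corrected, and account for the difference in Section~\ref{sec:alg}.

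A \emph{grid} is a set of integers $0=t_0<\dots<t_G\le4T$ with $G\ge1$. Its \emph{cells} are the intervals $[t_{j-1},t_j]$. Put $\nu(\mu)=n\min\{m,\lceil1/\mu\rceil\}$.

\begin{theorem}\label{thm:locate}
Let $\Gamma$ be a grid and $(\eps/N)^{O(1)}\le r\le\mu\le4$. The procedure $\Locate(p,\Gamma,\mu,r)$ makes $\tO(\mu/r^2)$ queries in expectation. It either fails or outputs a symbol, a cell $[u,v]$, and a history $h_v$ with $P(h_v)>0$. For every symbol $\alpha$, cell $[u,v]$, time $t\in[u,v]$ and history $h_t$ with $P(h_t)>0$,
\[
\Pr\big[\text{it outputs $\alpha$, $[u,v]$ and an extension of $h_t$}\big]\ \ge\ \frac{P(h_t)}{256\mu^2\nu(\mu)}\,(\Phi_{\rm past}+\Phi_{\rm future}).
\]
Here, with $M_j=p_\alpha(h_j)$ and $\Delta=M_v-M_t$,
\begin{align*}
\Phi_{\rm past}&=r^2\cdot\mathbf 1\big[\min\{M_u,M_t\}\le\mu\text{ and }|M_t-M_u|\ge r\big],\\
\Phi_{\rm future}&=\mathbf 1[M_t\le\mu]\cdot\E_P\big[\,|\Delta|\min\{|\Delta|,\mu\}\,\mathbf 1[|\Delta|\ge r]\ \big|\ h_t\big].
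\end{align*}
\end{theorem}

The analysis of the tester has three cases. If the marginals of $p$ and $q$ differ greatly, then either they differ at the start or one of them has moved, and $\Phi_{\rm past}$ lets us find that move. If they differ mildly and the noise is small, a random time works. If the noise $f$ is large, \Test{} becomes more expensive in proportion to $f$. But by Lemma~\ref{lem:move} and $\Phi_{\rm future}$, the search visits such histories with probability proportional to $f^2$, which pays for the tests.

\subsection{Background and Related Work}

\textbf{Conditional sampling:} Conditioning on arbitrary sets was introduced in \cite{CFGM16,CRS15}. Subcube conditioning has also been studied for identity \cite{BCSV23}, juntas \cite{CJLW21} and monotonicity \cite{CCRSW25}. Recent work on comparing two unknown distributions includes \cite{Kam26}, for non-adaptive queries to arbitrary sets, and \cite{PTXZ26}, for distance estimation with prefix queries.\medskip

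\noindent\textbf{Techniques:} Chain rules along a fixed order of coordinates underlie \cite{BC18,BCSV23,AFL24}, and random orders are used for parallel sampling in \cite{AGR24}. Lemma~\ref{lem:move} is a form of the pinning lemma \cite{Mon08,RT12}, proved by comparison with a linear estimator as in \cite{EM22}. See \cite{AHR26} for another link between covariance and movement of the mean. Treating heavy and light elements separately goes back to \cite{BFRSW13} and is used for products in \cite{CDKS17}. The statistic in \Test{} is a variant of the two-sample statistic of \cite{CQ10}, and trying all scales within a budget is Levin's work investment strategy \cite{Lev87}. The weights in \Locate{} are those of Tanaka's formula for local time. We have not seen the search itself before.

\subsection{Notation}

Powers of two may have negative exponents. We write $(\lambda)_+=\max\{\lambda,0\}$ and $\|\cdot\|_F$ for the Frobenius norm. When a history $h_v$ is given, $h_t$ denotes its prefix of length $t\le v$. For a power of two $\ell\le2T$ and $o\in\{0,\lfloor\ell/2\rfloor\}$, the grid $\Gamma(\ell,o)$ consists of $0$ and all numbers $o+j\ell\le4T$ with $j\ge0$. A \emph{dyadic interval} is a cell of some $\Gamma(\ell,0)$.

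\section{The Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:main} from the four statements in Section~\ref{sec:overview}. The algorithm runs two kinds of trials. Their parameters are powers of two with $r\le\mu\le4$ and $z,g\ge1$, a grid $\Gamma=\Gamma(\ell,o)$, and a choice of $p$ or $q$.

\begin{itemize}
\item \textbf{Plain trial.} Draw $h_T\sim P$ and a uniform $t\in\{0,\dots,T-1\}$. Run $\Test(h_0,\mu,z)$ and $\Test(h_t,\mu,z)$. Set $\cost=z+1/\mu$.
\item \textbf{Search trial.} Run $\Locate(p,\Gamma,\mu,r)$ or $\Locate(q,\Gamma,\mu,r)$. If it outputs $[u,v]$ and $h_v$, run $\Test(h_v,\mu,z)$, and run $\Test(h_t,\mu,z)$ for $g$ independent uniform times $t\in\{u,\dots,v-1\}$. Set $\cost=\mu/r^2+g(z+1/\mu)$.
\end{itemize}

\noindent\textbf{The tester.} Let $s=\lceil S(n,m,\eps_1)\rceil=\tO(S(n,m,\eps))$ and $B=sL^{C_1}C_1$ for a large constant $C_1$. Run every trial with $\cost\le B$ independently $\lceil B/\cost\rceil$ times. Reject if any call to \Test{} rejects, and accept otherwise.\medskip

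There are $\tO(1)$ choices of parameters, so the expected number of queries is $\tO(B)$. Stopping at $100$ times this bound changes the outcome with probability at most $1/100$. The number of comparisons and calls to \Test{} is polynomial in $N/\eps$, so for large $C$ the real and idealized processes differ with probability at most $1/100$. If $p=q$, every tested history has positive probability, and a union bound shows that we accept with probability at least $2/3$.

Now let $\dtv(p,q)\ge\eps$, and write $\suc$ for the probability that a trial rejects. It suffices to exhibit one trial with
\begin{equation}\label{eq:goal}
\cost/\suc=\tO(s).
\end{equation}
Indeed, for large $C_1$ that trial is run at least $10/\suc$ times.

Take $w,\delta,k,J,\kappa,\sigma,\eta,\pi$ from Lemma~\ref{lem:type}, and call a history \emph{typical} if it has type $(w,\delta,k)$. Put
\[
V=n\min\{m,s\},\qquad b=s\eps_1/\eta .
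\]
Since $\pi\eta\ge\eps_1$, we have $b\le b/\pi\le s$ and $\eta\ge\eps_1$. The definition of $S$ gives $s\eps_1^2\ge\sqrt N\ge\sqrt V$. It also gives $s^2\eps_1^2\ge\min\{N\sqrt N,N\sqrt{ns}\}=N\sqrt V$. Hence
\begin{equation}\label{eq:b}
b\eta^2\ge\sqrt V,\qquad b^2\eta^2\ge N\sqrt V,\qquad b^3\eta^4\ge NV .
\end{equation}
For each coordinate, the numbers $p_\alpha(h)+q_\alpha(h)$ sum to $2$. Together with the definition of $\eta$, this gives
\begin{equation}\label{eq:k}
k\le n\min\{m,4/w\},\qquad \sigma\ge\eta^2,\qquad\sigma\ge\eta\delta .
\end{equation}

\subsection{Case 1: Large Discrepancy}

Suppose $\kappa\delta^2>4V/b$. If $w<1/s$, then \eqref{eq:k} would give $\kappa\delta^2\le kw\le4V/s\le4V/b$. So $w\ge1/s$. It follows that $\nu(w)\le V$ and $k\le4V$, and hence $\delta^4w>1/b\ge1/s$.

Define $\varphi_\alpha(h)=|\min\{p_\alpha(h),w\}-\min\{q_\alpha(h),w\}|$. If $\varphi_\alpha(h)\ge r>0$, then Theorem~\ref{thm:test}(a) applies at $h$ for every $z\ge48w/r^2$. So if some symbol has $\varphi_\alpha(h_0)\ge\delta w/4$, a plain trial with $\mu=1$ and $z=O(1/(\delta^2w))=O(s)$ satisfies \eqref{eq:goal}. Assume that no symbol does.

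Let $r$ be the largest power of two that is at most $\delta w/(8(1+\log_2T))$. Call $(\alpha,[u,v],h_v)$ a \emph{witness for $p$} if $[u,v]$ is a dyadic interval, $h_v$ is balanced, and
\[
\varphi_\alpha(h_v)\ge r,\qquad \min\{p_\alpha(h_u),p_\alpha(h_v)\}\le w,\qquad |p_\alpha(h_v)-p_\alpha(h_u)|\ge r .
\]
Witnesses for $q$ are defined in the same way.

Let $h_t$ be typical and let $\alpha$ be one of its $(w,\delta)$-symbols, so that $\varphi_\alpha(h_t)>\delta w/2$. Split $[0,t]$ into at most $1+\log_2T$ dyadic intervals. On one of them $\varphi_\alpha$ increases by at least $2r$. There, one of the two truncated marginals changes by at least $r$, and we obtain a witness. Hence the sum of $R(h_v)$ over all witnesses is at least $k\pi$.

By averaging, for one of the distributions, say $p$, and for one length $\ell$, the sum of $P(h_v)$ over the corresponding witnesses is $\tOm(k\pi)$. Apply Theorem~\ref{thm:locate} with $t=v$. It shows that $\Locate(p,\Gamma(\ell,0),w,r)$ outputs a witness with probability $\tOm(k\pi r^2/(w^2V))=\tOm(k\pi\delta^2/V)$. With $\mu=w$, $g=1$ and $z=\Theta(w/r^2)$, the search trial has $\cost=\tO(1/(\delta^2w))$. Therefore
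\[
\cost/\suc=\tO\big(V/(\kappa\delta^2\pi)\big)=\tO(b/\pi),
\]
which gives \eqref{eq:goal}.

\subsection{Choosing the Scale}

From now on $\kappa\delta^2\le4V/b$. Put $s_0=bJ/n=b\sigma/\kappa$. By \eqref{eq:k}, $\kappa^2=\kappa\delta^2\cdot kw\le16nV/b$. So by \eqref{eq:b},
\[
s_0^2\ge\frac{b^3\eta^4}{16nV}\ge\frac N{16n}\ge\frac18 .
\]
Let $\mu$ be the least power of two that is at least $\max\{2w,1/s_0\}$; then $\mu\le4$. Since $J\le T$, we have $1/\mu\le s_0=\tO(s)$, and so $\nu(\mu)=\tO(V)$. Define $X=s_0\kappa w/\mu$. This is roughly the noise that $s_0$ samples can tolerate.

\begin{claim}\label{cl:X}
We have $X\ge\sqrt V/2$ and $\mu NV/X^2\le32b$.
\end{claim}
\begin{proof}
If $2w\ge1/s_0$, then $\mu=2w\le2$ and $X=b\sigma/2\ge b\eta^2/2$. Both bounds follow from \eqref{eq:b}.

Otherwise $\mu\le2/s_0=2\kappa/(b\sigma)\le8V/(b^2\sigma\delta^2)$. Using $k\le N$, \eqref{eq:b} and \eqref{eq:k},
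\[
X\ge\frac{s_0^2\kappa w}2=\frac{b^2\sigma^2}{2k\delta^2}\ge\frac{\sqrt V}2\Big(\frac\sigma{\eta\delta}\Big)^2\ge\frac{\sqrt V}2 .
\]
Since $\sigma^5\ge(\eta\delta)^2\eta^6$, we conclude that
\[
\frac{\mu NV}{X^2}\le\frac{32NV\eta^4\delta^2}{b^2\sigma^5}\le\frac{32NV}{b^2\eta^4}\le32b.\qedhere
\]
\end{proof}

Write $f(h)=\max\{f_p(h),f_q(h)\}$, at this scale $\mu$. At a typical $h$, the sum in Theorem~\ref{thm:test}(b) exceeds $\kappa w/4$. Thus
\begin{equation}\label{eq:z}
\Test(h,\mu,z)\text{ rejects with probability at least $1/2$ whenever }z\ge128\,s_0f(h)/X .
\end{equation}
Call a typical history \emph{counted} if fewer than $J$ of its proper prefixes are typical. Every history has at most $J$ counted prefixes, and the sum of $R(h)$ over counted histories $h$ is at least $J\pi$.

\subsection{Case 2: Small Noise}

Suppose that at least half of this sum comes from histories with $f(h)\le2X$. By \eqref{eq:z}, the plain trial with $z=\Theta(s_0)$ has $\suc=\Omega(J\pi/T)$ and $\cost=O(s_0)$. Then $\cost/\suc=O(bT/(n\pi))=\tO(b/\pi)$, which gives \eqref{eq:goal}.

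\subsection{Case 3: Large Noise}

Otherwise, at least half comes from histories with $f(h)>2X\ge1$. Always $f(h)\le N$, since the covariance entries have absolute value at most $\mu$. So there are a power of two $f>2X$ and one distribution, say $p$, such that the counted histories with $f/2<f_p(h)=f(h)\le f$ have total $P$-mass $\tOm(J\pi)$.

Let $\ell$ be the largest power of two that is at most $\max\{1,n/f\}$. Then $\ell\le n$ and $\ell\ge n/(2f)$. Put
\[
D=\frac{\ell\mu f^2}{8n}\ge\frac{\mu f}{16}.
\]
For each $t<T$, one of the grids $\Gamma(2\ell,0)$ and $\Gamma(2\ell,\ell)$ has a cell $[u,v]$ with $u\le t\le v-\ell$. Fix the grid $\Gamma$ for which this holds for at least half of the mass, and discard the other histories.

For a remaining history $h_t$ with cell $[u,v]$, put $\Delta_\alpha=p_\alpha(h_v)-p_\alpha(h_t)$ for $\alpha\in A_\mu(h_t)$. Lemma~\ref{lem:move} gives $\E_P[\sum_\alpha\Delta_\alpha^2\mid h_t]\ge D$. Terms with $\Delta_\alpha^2<D/(2N)$ contribute at most $D/2$. So at least $D/4$ is contributed by one of the following:
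\begin{itemize}
\item \emph{Long moves}, with $|\Delta_\alpha|\ge\mu$. In this case set $r=\mu$.
\item \emph{Short moves}, with $\sqrt{D/(2N)}\le|\Delta_\alpha|<\mu$. In this case let $r$ be the largest power of two that is at most $\sqrt{D/(2N)}$.
\end{itemize}
Keep a set $\mathcal G$ of histories, of total $P$-mass $\tOm(J\pi)$, that all satisfy the same alternative.

For $h_t\in\mathcal G$, the sum of $\Phi_{\rm future}$ over all symbols is at least $\mu D/4$ for long moves, because $|\Delta_\alpha|\le1$. It is at least $D/4$ for short moves. By Theorem~\ref{thm:locate}, $\Locate(p,\Gamma,\mu,r)$ outputs the cell of $t$ and an extension of $h_t$ with probability at least $W\cdot P(h_t)$, where
\[
W=\tOm\Big(\frac D{\mu V}\Big)=\tOm\Big(\frac{\ell f^2}{nV}\Big)\ \text{ in both cases},\qquad W=\tOm\Big(\frac D{\mu^2V}\Big)\ \text{ for short moves}.
\]

Consider the search trial with $g=\max\{1,\ell/J\}$ and $z=\Theta(s_0f/X)$ as in \eqref{eq:z}. Suppose its output has $j$ times $t\in\{u,\dots,v-1\}$ with $h_t\in\mathcal G$. Then $j\le\min\{J,2\ell\}$, so $gj\le2\ell$. One of the $g$ random times is among these $j$ with probability at least $1-(1-j/(2\ell))^g\ge gj/(4\ell)$. Since $\E[j]\ge W\sum_{h\in\mathcal G}P(h)$, we get
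\[
\suc=\tOm(gWJ\pi/\ell).
\]

We bound the two parts of $\cost$ separately. The tests cost $g(z+1/\mu)=O(gs_0f/X)$, and by Claim~\ref{cl:X},
\[
\frac{gs_0f/X}{\suc}=\tO\Big(\frac{s_0nV}{XfJ\pi}\Big)=\tO\Big(\frac{bV}{X^2\pi}\Big)=\tO(b/\pi).
\]
For long moves the search costs $\mu/r^2=1/\mu$, which is already covered. For short moves it costs at most $8\mu N/D$. As $gJ\ge\ell$, Claim~\ref{cl:X} gives
\[
\frac{\mu N/D}{\suc}=\tO\Big(\frac{\mu^3NV}{D^2\pi}\Big)=\tO\Big(\frac{\mu NV}{X^2\pi}\Big)=\tO(b/\pi).
\]
So \eqref{eq:goal} holds in this case too, and Theorem~\ref{thm:main} is proved.\qed

\section{Locating the Moves of a Conditional Marginal}

This section proves Theorem~\ref{thm:locate}. Write $\nu=\nu(\mu)$ and set
\[
d=\lceil\log_2(8T)\rceil,\qquad\gamma=\frac1{6d},\qquad r_1=\frac r{8(d+3)},\qquad r_0=\frac{r_1}{12d^2},\qquad K=\Big\lceil\frac2{r_0}\ln\frac1\gamma\Big\rceil .
\]
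Repeatedly bisecting the list of cells of $\Gamma$ gives a binary tree of intervals. It has depth at most $d$, and its leaves are the cells.

\subsection{The Procedure}

The search picks a symbol $\alpha$ and a level $y$, and looks for a cell in which $p_\alpha$ crosses $y$. For a sign $\sg\in\{+1,-1\}$, let
\[
\beta_\sg(h)=\big(\sg\,(p_\alpha(h)-y)\big)_+ .
\]
The subroutine $\textsc{Coin}(\sg,h)$ draws $\xi$ uniformly from $[0,1]$ and returns tails if $\xi<r_0$. Otherwise it makes one comparison, returning heads if $\beta_\sg(h)\ge(1+\gamma)\xi$ and tails if $\beta_\sg(h)\le\xi$. For $y\in(0,1)$,
\begin{equation}\label{eq:coin}
(1-\gamma)\beta_\sg(h)-r_0\ \le\ \Pr[\text{heads}]\ \le\ \beta_\sg(h).
\end{equation}
For $y\le2\mu$, its expected number of queries is $O\big(\int_{r_0}^1L(\mu+\xi)(\gamma\xi)^{-2}\,d\xi\big)=\tO(\mu/r_0)$.

The \emph{state} of \Locate{} consists of a node $[u,v]$ of the tree, a history $h_v$ and a sign $\sg$.

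\begin{enumerate}
\item Draw $\lceil1/\mu\rceil$ samples from $p$. Choose $\alpha=(i,a)$ uniformly among the at most $\nu$ symbols that occur in them. Independently choose $y$ uniformly in $(0,2\mu)$ and a uniform sign $\sg$.
\item If $\sg=+1$, draw $x\sim p$ conditioned on $x_i=a$. Otherwise draw $x\sim p$. Let $[u,v]$ be the root, and form $h_v$ from $x$ and uniform indices.
\item While $[u,v]$ is not a leaf, let $[u,c]$ and $[c,v]$ be its children. Make a comparison between $\beta_\sg(h_c)=0$ and $\beta_\sg(h_c)\ge r_0$. If it reports the former, move to the state $([c,v],h_v,\sg)$. Otherwise hold a \emph{race} of at most $K$ rounds. Each round does one of the following, chosen with probability $1/2$ each.
\begin{enumerate}
\item Flip $\textsc{Coin}(\sg,h_c)$. On heads, end the race and move to $([u,c],h_c,\sg)$.
\item Draw a fresh extension $h'_v\sim P(\cdot\mid h_c)$, using one query, and flip $\textsc{Coin}(-\sg,h'_v)$. On heads, end the race and move to $([c,v],h'_v,-\sg)$.
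\end{enumerate}
If no round gives heads, fail.
\item Output $\alpha$, $[u,v]$ and $h_v$.
\end{enumerate}
The expected number of queries is $O(1+1/\mu)+d\cdot\tO(\mu/r_0^2+K\mu/r_0)=\tO(\mu/r^2)$. Every query is to a subcube of positive probability.

\subsection{Proof of Theorem \ref{thm:locate}}

Fix $\alpha$ and condition on a value $y\in(0,\min\{1,2\mu\})$. Recall that $M_j=p_\alpha(h_j)$. Define
\[
\theta_j=\frac{(1-\gamma)^{3j}}{8\mu\nu},\qquad e_0=0,\qquad e_{j+1}=\frac{e_j+r_0}{1-\gamma}.
\]
For $j\le d$ we have $\theta_j\ge1/(16\mu\nu)$ and $e_j\le2dr_0=\gamma r_1$. Say that a history is \emph{clear} for a node if $|M_{u'}-y|\ge r_1$ whenever $u'$ is the left endpoint of that node or of one of its ancestors. For the node $[u,v]$, this depends only on $h_u$.

\begin{lemma}\label{lem:inv}
Let $[u,v]$ have depth $j$, let $h_v$ be clear for it, and let $\sg$ be the sign of $y-M_u$. Then the probability that the search chooses $\alpha$ and reaches the state $([u,v],h_v,\sg)$ is at least $\theta_jP(h_v)(\beta_\sg(h_v)-e_j)_+$.
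\end{lemma}

\begin{proof}
We use induction on $j$.

\emph{The root.} If $M_0=0$ there is nothing to prove. Otherwise $\alpha$ is chosen with probability at least $(1-e^{-M_0/\mu})/\nu\ge\min\{1,M_0/\mu\}/(2\nu)$, and the sign $\sg$ with probability $1/2$.
If $M_0<y$, then $\min\{1,M_0/\mu\}\ge M_0/(2\mu)$. By Bayes' rule, Step 2 produces $h_v$ with probability $P(h_v)M_v/M_0$, and $M_v\ge\beta_{+1}(h_v)$.
If $M_0>y$, then $\min\{1,M_0/\mu\}\ge y/(2\mu)\ge\beta_{-1}(h_v)/(2\mu)$, and Step 2 produces $h_v$ with probability $P(h_v)$. Either way the bound follows.

\emph{The race.} Assume the lemma for $[u,v]$. Fix a history $h_c$ that is clear for $[u,v]$, with $\sg$ the sign of $y-M_u$, and suppose $\beta:=\beta_\sg(h_c)\ge r_0$. We have $\beta_\sg-\beta_{-\sg}=\sg(p_\alpha-y)$, and $p_\alpha$ is a martingale. Hence
\begin{equation}\label{eq:U}
U:=\E_P[\beta_\sg(h_v)\mid h_c]=\beta+\E_P[\beta_{-\sg}(h_v)\mid h_c].
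\end{equation}
Sum the induction hypothesis over all extensions $h_v$ of $h_c$. This shows that a race is held at $[u,v]$ with this $\alpha$, $h_c$ and $\sg$ with probability at least
\begin{equation}\label{eq:race}
\theta_jP(h_c)(U-e_j).
\end{equation}
The race does not depend on the old $h_v$. By \eqref{eq:coin} and \eqref{eq:U}, each round ends it with probability at most $U/2$, and $r_0\le U\le1$. So an outcome that has probability $\lambda/2$ in each round is the result of the race with probability at least
\begin{equation}\label{eq:win}
\frac\lambda2\sum_{i<K}(1-U/2)^i\ \ge\ (1-\gamma)\frac\lambda U .
\end{equation}

\emph{The left child.} Clearness for $[u,c]$ is the same as clearness for $[u,v]$. We may assume $\beta>e_{j+1}$, and then $\beta\ge r_0$ and $U>e_j$. The outcome (a) has $(1-\gamma)\beta-r_0\le\lambda\le U$. Multiplying \eqref{eq:race} and \eqref{eq:win} gives
\[
(1-\gamma)\theta_jP(h_c)\,\lambda\Big(1-\frac{e_j}U\Big)\ge(1-\gamma)\theta_jP(h_c)(\lambda-e_j)\ge(1-\gamma)^2\theta_jP(h_c)(\beta-e_{j+1}),
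\]
as required.

\emph{The right child.} Let $h'_v$ be clear for $[c,v]$, with prefix $h_c$. Then $|M_c-y|\ge r_1$. If $M_c$ and $M_u$ are on the same side of $y$, the search passes from $([u,v],h'_v,\sg)$ to $([c,v],h'_v,\sg)$ with certainty, and the bound is inherited.

Otherwise the sign of $y-M_c$ is $-\sg$, and $U\ge\beta\ge r_1\ge e_j/\gamma$. So \eqref{eq:race} is at least $(1-\gamma)\theta_jP(h_c)U$. The outcome (b) with history $h'_v$ has
\[
\lambda\ge P(h'_v\mid h_c)\big((1-\gamma)\beta_{-\sg}(h'_v)-r_0\big)_+ .
\]
Multiplying by \eqref{eq:win} cancels $U$ and gives at least $(1-\gamma)^3\theta_jP(h'_v)(\beta_{-\sg}(h'_v)-e_{j+1})_+$.
\end{proof}

Now fix a cell $[u,v]$, a time $t\in[u,v]$ and a history $h_t$. Let $\omega_y(\lambda,\lambda')=|\lambda'-y|$ if $y$ lies strictly between $\lambda$ and $\lambda'$, and $\omega_y(\lambda,\lambda')=0$ otherwise. Put $e=\gamma r_1\le r_1/2$. Call $y\in(0,\min\{1,2\mu\})$ \emph{admissible} if $h_t$ is clear for $[u,v]$ and $|M_t-y|\ge r_1$.

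For admissible $y$, Lemma~\ref{lem:inv} bounds the conditional probability of the event in the theorem from below by
\[
\frac{P(h_t)}{16\mu\nu}\,\E_P\big[(\omega_y(M_u,M_v)-e)_+\mid h_t\big].
\]
Moreover,
\begin{equation}\label{eq:split}
\E_P\big[(\omega_y(M_u,M_v)-e)_+\mid h_t\big]\ge\tfrac12\omega_y(M_u,M_t)+\E_P\big[(\omega_y(M_t,M_v)-e)_+\mid h_t\big].
\end{equation}
Indeed, this is an equality if $M_u$ and $M_t$ are on the same side of $y$. Otherwise, as in \eqref{eq:U}, the left side is at least $|M_t-y|+\E_P[\omega_y(M_t,M_v)\mid h_t]-e$, and $|M_t-y|\ge2e$.

It remains to integrate over $y$, which has density $1/(2\mu)$. For each value of $M_v$, discard also those $y$ within $r_1$ of $M_v$. For the others, $(\omega_y(M_t,M_v)-e)_+\ge\frac12\omega_y(M_t,M_v)$. In total we have excluded the $r_1$-neighborhoods of at most $d+3$ points, a set of measure at most $r/4$.

Suppose $\min\{\lambda,\lambda'\}\le\mu$ and $|\lambda-\lambda'|\ge r$. The points of $(0,2\mu)$ strictly between $\lambda$ and $\lambda'$ form an interval $I$ of length at least $\min\{|\lambda-\lambda'|,\mu\}\ge r$. On $I$ the function $y\mapsto\omega_y(\lambda,\lambda')$ is nonnegative and linear with slope $\pm1$. Its maximum is therefore at most twice its average, so the excluded set carries at most half of its integral. This integral is at least $r^2/2$. If $\lambda\le\mu$, then $\lambda$ is an endpoint of $I$, and the integral is at least $|\lambda-\lambda'|\min\{|\lambda-\lambda'|,\mu\}/2$.

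Apply these bounds to $(M_u,M_t)$ and to $(M_t,M_v)$. The integral of \eqref{eq:split} over admissible $y$ is then at least $(\Phi_{\rm past}+\Phi_{\rm future})/8$, and the theorem follows.\qed

\section{Proofs of Lemmas \ref{lem:type} and \ref{lem:move}}

\subsection{From Total Variation Distance to Marginals}

\begin{proof}[Proof of Lemma \ref{lem:type}]
Draw $h_T\sim R$ and let
\[
Z_t=\frac{P(h_t)-Q(h_t)}{P(h_t)+Q(h_t)}.
\]
This is a martingale in $[-1,1]$ with $Z_0=0$, and $h_t$ is balanced exactly when $|Z_j|\le1/3$ for all $j\le t$. With probability at least $3/4$ the indices $i_1,\dots,i_T$ cover $[n]$, and then $h_T$ reveals the whole sample. Hence $\E|Z_T|=\frac12\sum_{h_T}|P(h_T)-Q(h_T)|\ge3\eps/4$. Let $\tau$ be the first $t$ with $|Z_t|>1/3$, or $T$ if there is none. Then $|Z_T|\le3|Z_\tau|$, so $\E|Z_\tau|\ge\eps/4$.

Condition on $h_t$ with $t<\tau$, and omit the argument $h_t$. The next symbol revealed is $\alpha$ with probability $R_\alpha/n$, where $R_\alpha=\frac12((1+Z_t)p_\alpha+(1-Z_t)q_\alpha)$. In that case
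\begin{equation}\label{eq:inc}
Z_{t+1}-Z_t=\frac{(1-Z_t^2)(p_\alpha-q_\alpha)}{2R_\alpha},\qquad\text{with}\quad \tfrac13\max\{p_\alpha,q_\alpha\}\le R_\alpha\le\max\{p_\alpha,q_\alpha\}.
\end{equation}
Split this increment into pieces, one for each pair $(w,\delta)$. The piece equals the increment if the revealed symbol is a $(w,\delta)$-symbol at $h_t$, and is zero otherwise. Subtract from each piece its conditional mean. These means sum to zero, so the centered pieces still sum to $Z_{t+1}-Z_t$.

Let $\zeta=\eps/(16mT)$. By \eqref{eq:inc}, the centered pieces with $\delta w\le\zeta$ have total expected absolute value at most $N\zeta/n$ per step, and at most $\eps/16$ over all steps. This leaves $O(L^2)$ pairs $(w,\delta)$.

If $h_t$ has type $(w,\delta,k)$, the $(w,\delta)$-piece has absolute value at most $3\delta$ and is nonzero with probability at most $2kw/n$. After centering, its conditional first absolute moment is at most $12\kappa/(\delta n)$ and its conditional second moment is at most $18\kappa/n$.

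For each type and each power of two $J\le T$, let $Y$ be the sum of the centered $(w,\delta)$-pieces over the $J$-th through $(2J-1)$-th prefixes of that type. Define $\pi,\sigma,\eta$ for this tuple $(w,\delta,k,J)$ as in the lemma. Whether a step belongs to this sum is determined by $h_t$, so $Y$ is a sum of martingale differences. It has at most $J$ terms, and it has none outside an event of probability $\pi$. Therefore
\[
\E|Y|\le12\pi\sigma/\delta\qquad\text{and}\qquad\E|Y|\le\sqrt{\pi\,\E Y^2}\le\sqrt{18}\,\pi\sqrt\sigma .
\]
In particular $\E|Y|\le12\pi\eta$ when $\sigma\le1$.

Tuples with $\sigma>1$ have $\eta=1$. If one of their sums has a term, we use the bound $|Z_\tau|\le1$, and otherwise all of these sums vanish. Altogether
\[
\eps/4\le\E|Z_\tau|\le\eps/16+12\sum_{(w,\delta,k,J)}\pi\eta .
\]
There are $O(L^4)$ tuples, so one of them has $\pi\eta=\Omega(\eps/L^4)$.
\end{proof}

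\subsection{From Noise to Movement}

\begin{proof}[Proof of Lemma \ref{lem:move}]
Condition on $h_t$, and write $\Sigma=\Sigma_p$ and $f=f_p(h_t)$; we may assume $f>0$. Let $Z$ be the centered indicator vector of $x\sim p_{|h_t}$ on $A_\mu(h_t)$, so that $\E ZZ^\top=\Sigma$. The vector of changes in the marginals is $\Delta=\E[Z\mid h_v]$.

Let $\Pi_i$ be the projection onto the symbols of coordinate $i$. These symbols are mutually exclusive and each has probability at most $\mu$, so $\Pi_i\Sigma\Pi_i\preceq\mu\Pi_i$. By Cauchy--Schwarz, $\Sigma\preceq n\mu I$. Also $\Sigma\preceq\|\Sigma\|_FI=f\mu I$. The assumption on $\ell$ thus gives $(\ell/n)\Sigma\preceq\mu I$.

The vector $Y=\sum_{j=1}^\ell\Pi_{i_{t+j}}Z$ is determined by $h_v$. Since the indices are independent and uniform,
\[
\E YZ^\top=\frac\ell n\Sigma,\qquad \E YY^\top=\frac{\ell(\ell-1)}{n^2}\Sigma+\frac\ell n\sum_i\Pi_i\Sigma\Pi_i\preceq\frac{2\mu\ell}nI .
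\]
Hence $\E\langle\Delta,\Sigma Y\rangle=\E\langle Z,\Sigma Y\rangle=(\ell/n)\|\Sigma\|_F^2$ and $\E\|\Sigma Y\|^2\le(2\mu\ell/n)\|\Sigma\|_F^2$. By Cauchy--Schwarz,
\[
\E\|\Delta\|^2\ge\frac{\ell\,\|\Sigma\|_F^2}{2\mu n}=\frac{\ell\mu f^2}{2n}.\qedhere
\]
\end{proof}

\section{Two-Sample Mean Testing over Hypergrids}

The procedure $\Test(h,\mu,z)$ works as follows.
\begin{enumerate}
\item Draw $O(L/\mu)$ samples from each of $p_{|h}$ and $q_{|h}$. Let $\widehat A$ be the set of symbols whose empirical frequency is at most $3\mu/4$ in both.
\item Run $O(L)$ rounds. In each, draw $z$ samples from each distribution and let $U\in\mathbb R^N$ be the difference of the two vectors of symbol frequencies. Let $U'$ be an independent copy. A set $A$ of symbols \emph{gets a vote} if $\sum_{\alpha\in A}U_\alpha U'_\alpha>0$.
\item Reject if $\widehat A$ or some singleton gets a vote in more than $5/8$ of the rounds.
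\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $p_{|h}=q_{|h}$, then $U$ is symmetric about $0$ and independent of $U'$ and $\widehat A$. So each set gets a vote with probability at most $1/2$, however large the noise. Hoeffding's inequality and a union bound over the $N+1$ sets give the first claim.

In general, fix a set $A$. Let $\lambda\ne0$ be the restriction of $\E U$ to $A$, and let $\Sigma$ be the sum of the two covariance matrices of the indicators of $A$. The statistic has mean $\|\lambda\|^2$ and variance
\[
\frac{2\lambda^\top\Sigma\lambda}z+\frac{\|\Sigma\|_F^2}{z^2}\le\frac{2\|\lambda\|^2\|\Sigma\|_F}z+\frac{\|\Sigma\|_F^2}{z^2}.
\]
If $z\|\lambda\|^2\ge16\|\Sigma\|_F$, Chebyshev's inequality shows that $A$ gets a vote with probability at least $3/4$. It then passes the threshold in Step 3 with probability at least $9/10$.

For (a), take $A=\{\alpha\}$, where $\|\Sigma\|_F\le p_\alpha(h)+q_\alpha(h)$. For (b), the Chernoff bound gives $A_{\mu/2}(h)\subseteq\widehat A\subseteq A_\mu(h)$ with probability at least $9/10$. Passing to a submatrix does not increase the Frobenius norm, so $A=\widehat A$ then has $\|\Sigma\|_F\le2\mu\max\{f_p(h),f_q(h)\}$.
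\end{proof}

\section{Discussion and Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:lb} show that, for equivalence testing, subcube conditioning compensates for arbitrary dependence between coordinates at only a polylogarithmic cost. Several questions remain.\medskip

\noindent\textbf{Logarithmic factors:} We have not tried to reduce the power of $L$. Is $O(S(n,m,\eps))$ achievable?\medskip

\noindent\textbf{Adaptivity:} Our search uses polylogarithmically many rounds of adaptivity. The example of linear codes suggests that testers with very few rounds may need more queries, but we have no proof of this.\medskip

\noindent\textbf{Product testing:} For testing whether one distribution over $\{0,1\}^n$ is a product, \cite{AFL24} prove a lower bound of $\Omega(\sqrt n/\eps^2)$. We do not know whether a term $n^{3/4}/\eps$ is necessary there as well. A proof would have to handle inputs on which conditioning cannot be simulated by plain samples.

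\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
For a product distribution of full support, a subcube query is simulated by drawing one sample and overwriting the fixed coordinates. So it suffices to bound the number of samples.

\emph{The first term.} By \cite{BGKV21}, testing uniformity of product distributions over $[m]^n$ requires $\Omega(\sqrt N/\eps^2)$ samples. To ensure full support, rerandomize each coordinate with probability $\eps/(2n)$. This preserves uniformity and moves any distribution by at most $\eps/2$. Taking $q$ uniform gives the first term. That term dominates the second when $N$ is bounded, so from now on $N$ is large.

\emph{The second term.} We use the heavy--light construction of \cite{BFRSW13,CDVV14,DK16,CDKS17}. Let $C=3\cdot10^5$ and $\eps\le\eps_0=0.4/C$. Suppose a tester uses $s\ge1$ samples from each distribution, where
\[
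s\le c\min\{N^{3/4}/\eps,\ m^{2/3}n/\eps^{4/3}\}
\]
for a small constant $c$. Put $\lambda=C\eps/N$ and $\theta=\min\{1/2,s/m\}$.

Each of the $K=n(m-1)$ symbols $(i,a)$ with $a<m$ independently receives a pair of rates, one for $p$ and one for $q$. With probability $\theta$ it is \emph{heavy} and has rates $(1/s,1/s)$. Otherwise it is \emph{light}. A light symbol has rates $(\lambda,\lambda)$ in the yes case. In the no case it has rates $(3\lambda/2,\lambda/2)$ or $(\lambda/2,3\lambda/2)$, with equal probability.

To sample $x\sim p$, run independent Poisson processes on $[0,1]$ with the $p$-rates. Let $x_i$ be the value $a$ for which $(i,a)$ arrives first, or $m$ if nothing arrives in coordinate $i$. Define $q$ likewise. These are product distributions of full support, and they are equal in the yes case. If $\Lambda_i^p$ is the total $p$-rate in coordinate $i$, the probability of a symbol is its rate times $\psi(\Lambda_i^p)$, where $\psi(\Lambda)=\int_0^1e^{-\Lambda u}du\ge1/(1+\Lambda)$.

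\emph{Indistinguishability.} All the samples can be generated from the numbers of arrivals during time $s$. For one symbol, these form a pair $(j,j')$ of Poisson counts. Put $\beta=s\lambda\le cC\le1/4$. For a light symbol, the yes and no probabilities of $(j,j')$ agree when $j+j'\le1$. Otherwise they differ by at most $(2\beta)^{j+j'}/(j!\,j'!)$. The heavy alternative gives each pair probability at least $\theta e^{-2}/(j!\,j'!)$. So the $\chi^2$-divergence for one symbol is at most
\[
\frac{e^2}\theta\sum_{i\ge2}\frac{(8\beta^2)^i}{i!}=O(\beta^4/\theta).
\]
The symbols are independent, so the total KL-divergence is $O(C^4s^4\eps^4/(N^3\theta))=O(C^4c^3)$. For small $c$, Pinsker's inequality bounds the distance between the yes and no observations by $1/10$.

\emph{Distance.} In the no case, let $E$ be the set of symbols with rates $(3\lambda/2,\lambda/2)$, and let $a_i=\Pr_q[(i,x_i)\in E]$. Since $|\Lambda_i^p-\Lambda_i^q|\le\lambda m\le0.4$, we have $\Pr_p[(i,x_i)\in E]\ge3e^{-0.4}a_i\ge2a_i$.

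With probability at least $0.99$ we have $|E|\ge K/8$. Each coordinate has at most $s$ heavy symbols in expectation. By Markov's inequality applied twice, with probability at least $0.98$ at most $K/16$ of the $K$ symbols lie in coordinates with more than $1000s$ heavy symbols. In all other coordinates $\psi(\Lambda_i^q)\ge1/1002$. So with probability at least $0.97$, the sum $A=\sum_ia_i$ satisfies
\[
4\eps\le\frac\lambda2\cdot\frac K{16}\cdot\frac1{1002}\le A\le\frac{\lambda N}2\le\frac12 .
\]
A sample of $q$ avoids $E$ with probability $\rho=\prod_i(1-a_i)\in[1-A,e^{-A}]$. A sample of $p$ avoids $E$ with probability at most $\prod_i(1-2a_i)\le\rho^2$. Hence $\dtv(p,q)\ge\rho(1-\rho)\ge A/4\ge\eps$.

The tester therefore distinguishes the two cases with advantage at least $0.97\cdot\frac23-\frac13>\frac1{10}$, a contradiction.
\end{proof}

\end{document}
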